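\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ehrhart polynomials of symmetric edge polytopes:\\
negative coefficients and density of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric edge polytope $P_G$ is a reflexive polytope attached to
a connected graph $G$. Ferroni and Higashitani conjectured that its
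Ehrhart polynomial always has positive coefficients.

We disprove this conjecture by an explicit example. We also show that,
already for $2$-connected bipartite graphs, the coefficients of
$t,\dots,t^k$ can all be negative for any given $k$, the Ehrhart roots
are dense in $\C$, and the real Ehrhart roots are dense in $\R$.

The proof cuts the Ehrhart polynomial into two halves by means of its
symmetry and studies normalized limits of one half.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G=(V,E)$ be a finite connected simple graph. Its
\emph{symmetric edge polytope}
\[
P_G=\operatorname{conv}\{\pm(e_i-e_j)\mid ij\in E\}\subset\R^V
\]
is a reflexive polytope of dimension $d=|V|-1$ \cite{mhnoh}. Write
\[
L_G(t)=1+c_1(G)t+\dots+c_d(G)t^d
\]
for its Ehrhart polynomial, so that $L_G(k)=\#(kP_G\cap\Z^V)$ for
integers $k\geq0$. The polytope is \emph{Ehrhart positive} if all
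$c_j(G)$ are positive. By reflexivity, $L_G(t)=(-1)^dL_G(-1-t)$, and so
the roots are symmetric about the line $\Re t=-\frac12$. Their location
has been studied since the work of Matsui, Higashitani, Nagazawa,
Ohsugi and Hibi \cite{mhnoh}.

\subsection{Main results}

The following appears in the survey of Ferroni and Higashitani, next to
a conjecture on ordinary edge polytopes which we do not consider.

\begin{conjecture}\label{conj}
(\cite[\S4]{fh}) The symmetric edge polytope of every graph is Ehrhart
positive.
\end{conjecture}

The conjecture holds whenever all roots of $L_G$ lie on
$\Re t=-\frac12$. This is known for trees \cite{bckv}, for complete
graphs, $K_{2,n}$ and $K_{3,n}$ by Higashitani, Kummer and Micha\l ek
\cite{hkm}, and for $K_{1,1,n}$, $K_{1,2,n}$ and $K_{1,1,1,n}$ by
K\"olbl \cite{kol}. Ohsugi and Shibata \cite{os} showed that a long odd
cycle can have roots of large real part, but this does not force a
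negative coefficient. Negative Ehrhart coefficients are known for other
classes of polytopes \cite{hhty,lt,ltx}. Recently Ferroni \cite{fer}
disproved a different conjecture on $P_G$, the $\gamma$-positivity of
its $h^*$-polynomial. All the examples below are $\gamma$-positive.

We show that Conjecture \ref{conj} is false.

\begin{theorem}\label{thm:explicit}
Let $H$ be the complement of the point--line incidence graph of the
projective plane over $\mathbb{F}_7$. Let $G$ consist of $130$ disjoint
copies of $H$ and one more vertex joined to all the others. Then
$c_1(G)<0$.
\end{theorem}

Much more is true, even for $2$-connected bipartite graphs.

\begin{theorem}\label{thm:negative}
\begin{itemize}
\item[(1)] For every $k\geq1$ there is a $2$-connected bipartite graph
$G$ such that $c_1(G),\dots,c_k(G)$ are all negative.
\item[(2)] There are a constant $c>0$ and $2$-connected bipartite
graphs $G$, with $d=\dim P_G$ arbitrarily large, such that $L_G$ has at
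least $cd$ positive real roots and at least $cd$ negative coefficients.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:dense}
As $G$ runs through the $2$-connected bipartite graphs, the roots of
$L_G$ form a dense subset of $\C$, and the real roots form a dense
subset of $\R$.
\end{theorem}

\subsection{What makes roots leave the line?}

Our half Ehrhart function and its normalized limit are modelled on
Yoshinaga's work \cite{yos} on Linial
arrangements. He writes a counting polynomial in terms of the shift
operator, cuts it into two halves which are exchanged by the functional
equation, and computes a normalized limit of one half. In his setting
the zeros of the limit lie to the left of the line of symmetry, and
this forces all roots onto the line. The proof of Theorem \ref{thm:dense} has similar steps, but we
choose the graphs so that the half acquires zeros at prescribed places
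to the right of the line.

Let $S$ be the shift operator on sequences indexed by $k\geq0$, that
is, multiplication of the generating series by $z$. For $f\in\R[w]$ we
apply $f\bigl(\frac{1+S}{1-S}\bigr)$ to the constant sequence $1$ and
call the result $L_f$:
\begin{equation}\label{eq:Lf}
\sum_{k\geq0}L_f(k)z^k=\frac1{1-z}\,f\Bigl(\frac{1+z}{1-z}\Bigr).
\end{equation}
Expanding $1/(1-z-X-zX)$ in the two possible orders shows that $L_f$ is
a polynomial and that
\begin{equation}\label{eq:cross}
\sum_{j\geq0}L_{w^j}(t)X^j=\frac1{1-X}\Bigl(\frac{1+X}{1-X}\Bigr)^t.
\end{equation}
Every $L_G$ has the form $L_f$ with $f(1)=1$, and gluing graphs at a
vertex multiplies the polynomials $f$. The next lemma shows that a
single value $|f(w)|>1$ on $(-1,1)$ is enough to destroy positivity.

\begin{lemma}\label{lem:elem}
Let $f\in\R[w]$ with $f(1)=1$. Suppose that $|f'|\leq Q$ on $[-1,1]$,
where $Q\geq1$, and that $|f|\geq U>1$ on a subinterval of $[0,1]$ of
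length $\delta$. Then, for every even $N\geq2$, the coefficient of $t$
in $L_{f^N}(t)$ is at most
\[
1+\log(2NQ)-\delta\,(U^N-1).
\]
\end{lemma}

\begin{proof}
Differentiating (\ref{eq:cross}) at $t=0$ gives
\[
L_{w^j}'(0)=\sum_{i\leq j,\ i\text{ odd}}\frac2i
=\int_{-1}^1\frac{1-w^j}{1-w}\,dw.
\]
By linearity, $L_{f^N}'(0)=\int_{-1}^1(1-f^N)\,\frac{dw}{1-w}$.
Since $N$ is even, we have $1-f^N\leq1$ and
$1-f^N\leq N(1-f)\leq NQ(1-w)$. So the integrand is at most
$\min\{(1-w)^{-1},NQ\}$, a positive function with integral
$1+\log(2NQ)$. On the given subinterval the integrand is at most
$1-U^N$.
\end{proof}

Amplifying a defect by a product construction is a familiar device in
Ehrhart theory \cite{hhty,lt}. The accumulation of zeros where two
terms have equal size goes back to Beraha, Kahane and Weiss \cite{bkw},
and Theorem \ref{thm:dense} is modelled on Sokal's density theorem for
chromatic roots \cite{sok}.

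\medskip

In \S\ref{sec:pre} we recall a formula of Ohsugi and Tsuchiya, which
expresses $f$ in terms of matchings. In \S\ref{sec:limit} we define the
half Ehrhart function and compute two limits. The second of them
produces bipartite graphs with $f>1$ somewhere on $(0,1)$. Theorem
\ref{thm:explicit} needs only Lemma \ref{lem:elem} and \S\ref{sec:pre},
and we prove it as a toy case in \S\ref{sec:toy}. Theorems
\ref{thm:negative} and \ref{thm:dense} are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Suspensions and matchings}

The $h^*$-polynomial of $P_G$ is defined by
$\sum_{k\geq0}L_G(k)z^k=h_G^*(z)/(1-z)^{d+1}$.

Let $H$ be a graph on $n$ vertices, not necessarily connected. Its
\emph{suspension} $\widehat H$ is obtained by adding one vertex joined
to all vertices of $H$. If $H$ is bipartite with classes $V_1,V_2$, let
$\widetilde H$ be obtained by adding two adjacent vertices, one joined
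to all of $V_1$ and the other to all of $V_2$. The graph
$\widetilde H$ is bipartite. If $H$ is nonempty and has no isolated
vertices, then $\widetilde H$ is $2$-connected.

\begin{definition}
A \emph{matched pair of size $i$} in $H$ is an ordered pair $(A,B)$ of
disjoint $i$-element sets of vertices such that $H$ contains $i$
disjoint edges, each joining $A$ to $B$. Let $\gamma_i(H)$ be the
number of such pairs, with $\gamma_0(H)=1$.
\end{definition}

\begin{theorem}\label{thm:ot}
(Ohsugi and Tsuchiya \cite{ot1,ot2}) For every graph $H$ on $n$
vertices,
\[
h^*_{\widehat H}(z)=\sum_{i\geq0}\gamma_i(H)z^i(1+z)^{n-2i}.
\]
If $H$ is bipartite, then
$h^*_{\widetilde H}(z)=(1+z)h^*_{\widehat H}(z)$.
\end{theorem}

We explain how this form follows from the cited papers. For a set $C$
of vertices, let $H_C$ be the bipartite graph formed by the edges of
$H$ between $C$ and its complement. By \cite[Theorem 4.3]{ot2},
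$h^*_{\widehat H}(z)=(1+z)^nI\bigl(4z/(1+z)^2\bigr)$, where $I(x)$ is
the average over all $C$ of the interior polynomials of the graphs
$\widetilde{H_C}$. By \cite[\S3]{ot1}, the coefficient of $x^i$ in such
an interior polynomial is the number of vertex sets of matchings of
size $i$ in $H_C$. This is the number of matched pairs $(A,B)$ of size
$i$ with $A\subset C$ and $B\cap C=\emptyset$. A given pair has this
property for a proportion $4^{-i}$ of the sets $C$, which gives the
first formula. The second is \cite[Proposition 4.4]{ot2}, which says
that contracting an edge of a connected bipartite graph divides $h^*$
by $1+z$.

\subsection{The polynomial of a graph}

For a graph $H$ on $n$ vertices, define
\begin{equation}\label{eq:pH}
p_H(w)=\sum_{i\geq0}\gamma_i(H)\Bigl(\frac{w^2-1}4\Bigr)^iw^{n-2i}
=w^n\sum_{i\geq0}\gamma_i(H)(-y)^i,
\qquad y=\frac{1-w^2}{4w^2}.
\end{equation}

\begin{proposition}\label{prop:pH}
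Let $H$ be a graph on $n\geq1$ vertices.
\begin{itemize}
\item[(1)] $L_{\widehat H}=L_{p_H}$. If $H$ is bipartite, then
$L_{\widetilde H}=L_{wp_H}$.
\item[(2)] $p_{H\sqcup H'}=p_H\,p_{H'}$ for every graph $H'$.
\item[(3)] $p_H(-w)=(-1)^np_H(w)$, $p_H(1)=1$ and $p_H'(1)>0$.
\item[(4)] $|p_H|\leq3^n$ on $[-1,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
If $w=\frac{1+z}{1-z}$, then $\frac{z}{(1-z)^2}=\frac{w^2-1}4$. So (1)
follows from Theorem \ref{thm:ot} and (\ref{eq:Lf}). A matched pair in
a disjoint union is the same as a matched pair in each part, which
gives (2). Assertion (3) is read off from (\ref{eq:pH}), with
$p_H'(1)=n+\gamma_1(H)/2$. For (4), note that there are $3^n$ ordered
pairs of disjoint sets of vertices.
\end{proof}

\begin{example}\label{ex:basic}
A single vertex has $p_H=w$. The star $K_{1,s}$ has
\[
p_{K_{1,s}}(w)=\tfrac12w^{s-1}\bigl((s+2)w^2-s\bigr).
\]
For the complete graph, $\gamma_i(K_n)=\binom n{2i}\binom{2i}i$, and so
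$p_{K_n}$ is the Legendre polynomial $P_n$. By Bernstein's inequality
\cite[Theorem 7.3.3]{sze},
\begin{equation}\label{eq:bernstein}
|P_n(w)|\leq\Bigl(\frac2{\pi n\sqrt{1-w^2}}\Bigr)^{1/2}
\qquad(-1<w<1).
\end{equation}
\end{example}

\section{Limit Functions}\label{sec:limit}

\subsection{Half Ehrhart functions}

On $\C\smallsetminus[-1,1]$ consider the form
\[
\omega_t=\Bigl(\frac{w+1}{w-1}\Bigr)^t\frac{dw}{w-1},
\]
with the principal branch of the power. Put
$\kappa=\kappa(w)=\frac{1+w}{1-w}$ for $-1<w<1$.

\begin{definition}
Let $f\in\R[w]$ and $0<b<1$. Set
\[
R_f^b(t)=\frac1{2\pi i}\int_{|w-1|=1-b}f(w)\,\omega_t,
\]
where the circle is traversed counterclockwise from $b$ to $b$. The
\emph{half Ehrhart function} is the entire function
\[
L_f^{1/2}(t)=R_f^b(t)
-\frac{\sin\pi t}\pi\int_0^bf(w)\kappa^t\frac{dw}{1-w}.
\]
\end{definition}

On the upper and lower sides of $(-1,1)$, the power in $\omega_t$
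equals $\kappa^te^{-\pi it}$ and $\kappa^te^{\pi it}$ respectively.
Hence $2\pi iL_f^{1/2}(t)$ is the integral of $f\omega_t$ along the
path which runs from $0$ to $b$ on the lower side, goes round the
circle, and returns to $0$ on the upper side. In particular,
$L_f^{1/2}$ does not depend on $b$. Integrals of this kind are a form
of the Mellin transform used in \cite{bckv}.

\begin{proposition}\label{prop:split}
If $f(-w)=(-1)^df(w)$, then
\[
L_f(t)=L_f^{1/2}(t)+(-1)^dL_f^{1/2}(-1-t).
\]
\end{proposition}

\begin{proof}
Putting $X=1/w$ in (\ref{eq:cross}) gives
$\omega_t=\sum_jL_{w^j}(t)w^{-j-1}\,dw$ for $|w|>1$. Hence
$L_f(t)=\frac1{2\pi i}\oint f\omega_t$, where the contour surrounds
$[-1,1]$. Shrink the contour to the path just described together with
its image under $w\mapsto-w$. This map pulls $\omega_t$ back to
$\omega_{-1-t}$, and the formula follows.
\end{proof}

\subsection{The normalized limit at the endpoint}

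Let $r,u,g\in\R[w]$ take the value $1$ at $w=1$, and assume that
$u'(1)>0$ and $g'(1)>0$. If $b<1$ is close enough to $1$, then
\begin{equation}\label{eq:b}
0<p(w)\leq\exp\bigl(-\tfrac12p'(1)(1-w)\bigr)
\qquad(b\leq w\leq1,\ p\in\{u,g\}).
\end{equation}

\begin{proposition}\label{prop:endpoint}
Fix $b\in(0,1)$ satisfying (\ref{eq:b}). Let $m_N\geq0$ be any
integers, and put $f_N=ru^Ng^{m_N}$ and $\lambda_N=Nu'(1)+m_Ng'(1)$.
Then, locally uniformly for $t\in\C$,
\[
\lim_{N\to\infty}\frac{R_{f_N}^b(t)}{(2\lambda_N)^t}
=\frac1{\Gamma(t+1)}.
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_N$. Deform the circle into the circle
$|w-1|=1/\lambda$ and the two sides of $[b,1-1/\lambda]$. The
substitution $w=1+v/\lambda$ gives
\[
\frac{R_{f_N}^b(t)}{(2\lambda)^t}
=\frac1{2\pi i}\int f_N\Bigl(1+\frac v\lambda\Bigr)
\Bigl(1+\frac v{2\lambda}\Bigr)^tv^{-t-1}\,dv.
\]
The new path consists of the unit circle and the two sides of
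$[-(1-b)\lambda,-1]$. Since $N+m_N=O(\lambda)$, we have
$f_N(1+v/\lambda)\to e^v$ locally uniformly. On the segment,
(\ref{eq:b}) gives $|f_N(1+v/\lambda)|\leq e^{v/2}\max_{[0,1]}|r|$, and
$1+v/(2\lambda)$ lies in $[\frac12,1]$. By dominated convergence, the
limit is Hankel's integral
$\frac1{2\pi i}\int e^vv^{-t-1}\,dv=1/\Gamma(t+1)$.
\end{proof}

This limit has no zeros with $\Re t>-\frac12$. To create such zeros we
shall use the other term of $L_f^{1/2}$, and for that we need $f$ to be
large somewhere on $(0,1)$.

\subsection{A limit of dense bipartite graphs}

\begin{proposition}\label{prop:random}
There is $\rho>0$ with the following property. Put
$w_n=(1+4\rho/n^2)^{-1/2}$. For all sufficiently large $n$, there is a
bipartite graph $H_n$, with at most $2n$ vertices and no isolated
vertices, such that $p_{H_n}(w_n)>3$.
\end{proposition}

\begin{proof}
Fix $0<q<1$. Let $H$ be obtained from $K_{n,n}$ by deleting each edge
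independently with probability $q$. Let $\pi_j$ be the probability that
the same procedure applied to $K_{j,j}$ leaves a perfect matching, with
$\pi_0=1$.

Let $V_1,V_2$ be the two classes. A pair $(A,B)$ is matched exactly
when $A\cap V_1$ is matched with $B\cap V_2$, and $A\cap V_2$ is
matched with $B\cap V_1$. These two events involve disjoint sets of
edges. Hence, for $i\leq n$,
\[
\mathbb E\,\gamma_i(H)=\sum_{j+l=i}
\Bigl(\frac{n!}{j!\,l!\,(n-i)!}\Bigr)^2\pi_j\pi_l.
\]
At $w=w_n$ we have $y=\rho/n^2$ in (\ref{eq:pH}), and $w_n^{2n}\to1$.
By dominated convergence,
\begin{equation}\label{eq:phi}
\lim_{n\to\infty}\mathbb E\,p_H(w_n)=\varphi_q(\rho)^2,
\qquad
\varphi_q(\rho)=\sum_{j\geq0}\pi_j\frac{(-\rho)^j}{j!^2}.
\end{equation}

We now let $q\to0$. By Hall's theorem, a subgraph of $K_{j,j}$ has no
perfect matching if and only if, for some $1\leq a\leq j$, all edges
between some $a$ vertices on one side and some $j+1-a$ vertices on the
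other side are missing. There are at most $4^j$ such events, and each
has probability $q^{a(j+1-a)}\leq q^j$. Thus
\begin{equation}\label{eq:dom}
0\leq1-\pi_j\leq4^jq^j.
\end{equation}
Let $j\geq2$. The events with $a=1$ or $a=j$ say that a given vertex is
isolated. There are $2j$ of them, each has probability $q^j$, and any
two occur together with probability $O(q^{j+1})$. The remaining events
also have probability $O(q^{j+1})$. Hence $(1-\pi_j)/q^j\to2j$. For
$j=1$, however, $(1-\pi_1)/q=1$.

Let $J_0,J_1$ be the Bessel functions, and fix $x>0$. Then
\[
\varphi_q(x/q)=J_0\bigl(2\sqrt{x/q}\bigr)
-\sum_{j\geq1}\frac{1-\pi_j}{q^j}\,\frac{(-x)^j}{j!^2}.
\]
The first term tends to $0$. By (\ref{eq:dom}) we may pass to the limit
in the sum term by term, and we obtain
\[
\lim_{q\to0}\varphi_q(x/q)
=-x-2\sum_{j\geq1}j\,\frac{(-x)^j}{j!^2}
=-x+2\sqrt x\,J_1(2\sqrt x).
\]
Since $|J_1|\leq1$ on $\R$, this is at most $-3$ for $x=9$.

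Fix $q$ with $\varphi_q(9/q)<-2$, and put $\rho=9/q$. By
(\ref{eq:phi}), for every large $n$ some outcome $H$ has $p_H(w_n)>3$.
Each isolated vertex contributes a factor $w_n\in(0,1)$, so deleting
these vertices preserves the inequality.
\end{proof}

\section{A Toy Case}\label{sec:toy}

Before treating the general statements, we prove Theorem
\ref{thm:explicit}. Here the polynomial $p_H$ can be computed exactly.

\begin{proposition}\label{prop:girth}
Let $H$ be a graph on $n$ vertices whose complement $\overline H$ is
$D$-regular and has no cycles of length $3$ or $4$. Then
$p_H(w)=P_n(w)+ny\,w^n(2\Sigma_1-D\Sigma_2)$, where
\[
\Sigma_1=\sum_{j=0}^{D-1}\binom D{j+1}\binom{n-2-j}j(-y)^j,
\qquad
\Sigma_2=\sum_{j=0}^{D-1}\binom{D-1}j^2(-y)^j.
\]
\end{proposition}

\begin{proof}
Let $A,B$ be disjoint sets of $i\geq1$ vertices. By Hall's theorem,
$(A,B)$ fails to be matched if and only if $\overline H$ contains all
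edges between some $A'\subset A$ and $B'\subset B$ with
$|A'|+|B'|=i+1$. As $\overline H$ has no $4$-cycle, one of $A',B'$ is a
single vertex. So the failure means that at least one of the following
holds:
\begin{itemize}
\item[(a)] some $\alpha\in A$ is adjacent in $\overline H$ to all of $B$;
\item[(b)] some $\beta\in B$ is adjacent in $\overline H$ to all of $A$.
\end{itemize}
The vertices $\alpha$ and $\beta$ are unique, again because there is no
$4$-cycle. Choosing $\alpha$, then $B$, then the rest of $A$, we find
$n\binom Di\binom{n-1-i}{i-1}$ pairs satisfying (a). The count for (b)
is the same.

If both hold, then $\alpha\beta$ is an edge of $\overline H$. The set
$B\smallsetminus\{\beta\}$ is chosen among the other $D-1$ neighbours
of $\alpha$, and $A\smallsetminus\{\alpha\}$ among the other $D-1$
neighbours of $\beta$. These two sets of neighbours are disjoint, since
there is no triangle. This gives $nD\binom{D-1}{i-1}^2$ pairs.
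Therefore
\[
\gamma_i(H)=\gamma_i(K_n)-2n\binom Di\binom{n-1-i}{i-1}
+nD\binom{D-1}{i-1}^2.
\]
Substitute this in (\ref{eq:pH}) and put $j=i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The incidence graph has $n=114$, $D=8$ and girth $6$. Take
$y=\frac1{150}$, that is, $w=\sqrt{75/77}$. Then
\begin{align*}
\Sigma_1&=8-\frac{28\cdot111}{150}+\frac{56\cdot5995}{150^2}
-\frac{70\cdot209934}{150^3}+\frac{56\cdot5359095}{150^4}\\
&\qquad-\frac{28\binom{107}5}{150^5}+\frac{8\binom{106}6}{150^6}
-\frac{\binom{105}7}{150^7},\\
\Sigma_2&=1-\frac{49}{150}+\frac{441}{150^2}-\frac{1225}{150^3}+\cdots.
\end{align*}
To four decimal places, the absolute values of the terms of $\Sigma_1$
are
\[
8,\quad20.72,\quad14.9209,\quad4.3542,\quad0.5928,\quad0.0392,\quad
0.0012,\quad0.0000.
\]
Hence $\Sigma_1<-1.59$. The terms of $\Sigma_2$ alternate and decrease
in absolute value, so the first four give $\Sigma_2>0.69$. Moreover
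$ny=0.76$ and $w^{114}=(75/77)^{57}>0.223$, while (\ref{eq:bernstein})
gives $|P_{114}(w)|<0.19$. By Proposition \ref{prop:girth},
\[
p_H(w)<0.19-0.76\cdot0.223\cdot8.7<-\tfrac54.
\]

Let $M=\max_{[-1,1]}|p_H|$, so that $M>\frac54$. The polynomial $p_H$
is even and has degree $n$. By Markov's inequality,
$|p_H'|\leq n^2M$ on $[-1,1]$. Hence $|p_H|\geq0.9M$ on a subinterval
of $[0,1]$ of length $1/(10n^2)$. By Proposition \ref{prop:pH}, we have
$L_G=L_{p_H^{130}}$, and Lemma \ref{lem:elem} yields
\[
c_1(G)\leq1+\log(260\,n^2M)-\frac{(0.9M)^{130}-1}{10n^2}.
\]
At $M=\frac54$ we have $(0.9M)^{130}=(9/8)^{130}>4.4\cdot10^6$ and
$10n^2=129960$, so the right-hand side is less than $17-33$. It is a
decreasing function of $M\geq\frac54$. Thus $c_1(G)<0$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Settings}\label{subsec:settings}

From now on, put
\[
g(w)=p_{K_{1,2}}(w)^2=w^2(2w^2-1)^2.
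\]
Note that $0\leq g<1$ on $[0,1)$.

\begin{lemma}\label{lem:u}
For every $a\in(0,1)$ there is a bipartite graph $H$ without isolated
vertices such that $u=p_H$ has the following properties:
\begin{itemize}
\item[(1)] $u$ is even, nonnegative on $\R$, and divisible by $g$;
\item[(2)] $u\leq1$ on $[0,a]$;
\item[(3)] $u\geq U$ on a closed interval $J\subset(a,1)$ of positive
length, for some $U>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $C\geq1$ with $81(\max_{[0,a]}g)^C\leq1$. Let $H$ be
the disjoint union of two copies of the graph $H_n$ of Proposition
\ref{prop:random} and $2Cn$ copies of $K_{1,2}$. Then
$u=p_{H_n}^2g^{Cn}$, which gives (1). Property (2) follows from
Proposition \ref{prop:pH} (4). Since $1-w_n=O(n^{-2})$, we have
$g(w_n)^{Cn}\to1$. So $u(w_n)>1$ for large $n$, which gives (3).
\end{proof}

Given such an $H$, take the disjoint union of $N\geq1$ copies of $H$,
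$2m\geq0$ copies of $K_{1,2}$, and possibly one star $K_{1,s}$ with $s$
odd. Let $G$ be the result of applying the construction
$\widetilde{\ \cdot\ }$ of \S\ref{sec:pre} to this union. Then $G$ is
$2$-connected and bipartite. By Proposition \ref{prop:pH}, $L_G=L_f$,
where
\begin{equation}\label{eq:family}
f=r\,u^Ng^m,\qquad r=w\quad\text{or}\quad r=w\,p_{K_{1,s}}.
\end{equation}
The polynomial $f$ is odd. Hence Proposition \ref{prop:split} gives,
for every $b\in(0,1)$,
\begin{equation}\label{eq:master}
L_G(t)=R_f^b(t)-R_f^b(-1-t)
-\frac{\sin\pi t}\pi\int_0^bf(w)K(w,t)\,dw,
\end{equation}
where
\[
K(w,t)=\frac{\kappa^t-\kappa^{-1-t}}{1-w}.
\]
For $0<w<1$ we have $\kappa>1$. So $K(w,t)$ is positive and increasing
in $t$ for real $t>-\frac12$.

\subsection{Negative coefficients and positive roots}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Fix $k\geq1$ and choose $a\in(0,1)$ with $\log\kappa(a)\geq k$. Take
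$u,U,J$ from Lemma \ref{lem:u}. Let $G_N$ be the graph with $f=wu^N$ in
(\ref{eq:family}). Fix $U_0$ with $1<U_0<U$. As $u(1)=1$, we can choose
$b<1$ such that $J\subset(a,b)$ and $|u|\leq U_0$ on the circle
$|w-1|=1-b$. On this circle, $|f|\leq2U_0^N$.

(1) For $|t|\leq1$, the first two terms of (\ref{eq:master}) are
$O(U_0^N)$. By Cauchy's estimate, so are their Taylor coefficients at
$t=0$. Put $\ell=\log\kappa(w)$. The coefficient of $t^j$ in
$\kappa^{\pm t}\sin\pi t$ is $\Im(\pm\ell+\pi i)^j/j!$, and
$\Im(-\ell+\pi i)^j=(-1)^{j-1}\Im(\ell+\pi i)^j$. Therefore
\[
c_j(G_N)=-\int_0^bw\,u(w)^N\,
\frac{\bigl(1+(-1)^j\kappa^{-1}\bigr)\Im(\ell+\pi i)^j}
{\pi\,j!\,(1-w)}\,dw+O(U_0^N).
\]
Let $1\leq j\leq k$. The integral over $[0,a]$ is $O(1)$, by Lemma
\ref{lem:u} (2). For $w\geq a$ we have
$0<j\arg(\ell+\pi i)<j\pi/\ell\leq\pi$, so the fraction is positive.
Hence the integral over $[a,b]$ is at least the integral over $J$,
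which is at least a positive constant times $U^N$. It follows that
$c_1(G_N),\dots,c_k(G_N)$ are negative for large $N$.

(2) Let $t=2j+\frac12$ with an integer $j\geq0$. Then $\sin\pi t=1$ and
$K(w,t)\geq K(w,0)$. On the circle $|w-1|=1-b$ we have
$1\leq\bigl|\frac{w+1}{w-1}\bigr|\leq\frac3{1-b}$. So
(\ref{eq:master}) gives
\[
L_{G_N}(t)\leq4U_0^N\Bigl(\frac3{1-b}\Bigr)^t
-\frac{U^N}\pi\int_JwK(w,0)\,dw.
\]
There is $c'>0$ such that, for large $N$, the right-hand side is
negative whenever $t\leq c'N$. On the other hand, $L_{G_N}$ is positive
at all integers $\geq0$. Hence it has a root in $(2j,2j+\frac12)$ and a
root in $(2j+\frac12,2j+1)$ for each such $j$.

The dimension is $d=N|V(H)|+1$, so there are at least $c''d$ positive
roots for some $c''>0$ and all large $N$. By Descartes' rule, the
coefficients have at least $c''d$ sign changes. Each negative
coefficient accounts for at most two of them, so we may take
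$c=c''/2$.
\end{proof}

\subsection{Density of roots}

So far the integral in (\ref{eq:master}) has been exponentially larger
than the other terms. We now use the factor $g^m$ to reduce it to the
size of $R_f^b(t)$ on a prescribed vertical line.

Fix $u$ as in Lemma \ref{lem:u}, say for $a=\frac12$, and fix $b$
satisfying (\ref{eq:b}). Since $u\leq1$ on $[b,1]$, we have
$J\subset(0,b)$. Let $\eta\in\{1,-1\}$. If $\eta=1$, put $r=w$. If
$\eta=-1$, put $r=w\,p_{K_{1,s}}$, with $s$ odd and $\frac s{s+2}>b^2$.
By Example \ref{ex:basic}, in both cases $r(1)=1$ and $\eta r>0$ on
$(0,b]$.

\begin{proposition}\label{prop:twoterm}
Let $\sigma>-\frac12$ and $\eta\in\{1,-1\}$. There exist $2$-connected
bipartite graphs $G_\nu$ $(\nu\geq1)$, real numbers $\mu_\nu\to\infty$,
a constant $\beta>0$, and an entire function $\Phi$ with
$\Phi(\sigma)>0$, such that
\[
L_{G_\nu}(t)=\mu_\nu^t\Bigl(\frac1{\Gamma(t+1)}+o(1)\Bigr)
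-\mu_\nu^\sigma\Bigl(\eta\beta\,\frac{\sin\pi t}\pi\,\Phi(t)+o(1)\Bigr).
\]
Both error terms are locally uniform on $\Re t>-\frac12$.
\end{proposition}

\begin{proof}
Put $I(N,m)=\int_0^b|r|\,u^Ng^m\,dw$. By Lemma \ref{lem:u} (3),
$I(N,0)>N^\sigma$ for large $N$. Let $m_N$ be the least $m$ with
$I(N,m)\leq N^\sigma$. Since $\max_{[0,b]}g<1$, this number exists and
$1\leq m_N=O(N)$. Thus $\lambda_N=Nu'(1)+m_Ng'(1)$ lies between two
positive constant multiples of $N$.

We claim that $I_N=I(N,m_N)$ lies between two positive constant
multiples of $N^\sigma$. Let $Z=\{w\in[0,b]\mid u(w)\geq\frac12\}$.
Since $g$ divides $u$, the compact set $Z$ contains no zero of $g$. In
particular $0\notin Z$, and $\delta=\min_Zg$ is positive. The
complement of $Z$ contributes $O(2^{-N})$ to $I(N,m)$, uniformly in
$m$. By the minimality of $m_N$,
\[
N^\sigma\geq I_N\geq\delta\bigl(I(N,m_N-1)-O(2^{-N})\bigr)
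\geq\tfrac12\delta N^\sigma
\]
for large $N$. This proves the claim.

Put $f_N=ru^Ng^{m_N}$. Pass to a subsequence along which
$I_N/(2\lambda_N)^\sigma$ converges to some $\beta>0$, and the
probability measures $|f_N|\,dw/I_N$ on $[0,b]$ converge weakly to a
probability measure $\theta$. Their mass outside $Z$ is
$O(2^{-N}N^{-\sigma})$, so $\theta$ is supported on $Z$. Define
\[
\Phi(t)=\int K(w,t)\,d\theta(w).
\]
This function is entire, and $\Phi(\sigma)>0$ because $0\notin Z$.
Since $f_N=\eta|f_N|$ on $[0,b]$, we have
\[
\frac1{I_N}\int_0^bf_N(w)K(w,t)\,dw\longrightarrow\eta\,\Phi(t)
\]
locally uniformly in $t$.

Let the numbers $\mu_\nu$ be the values of $2\lambda_N$ along the
subsequence, and let $G_\nu$ be the corresponding graphs. By
Proposition \ref{prop:endpoint}, the first term of (\ref{eq:master}) is
$\mu_\nu^t(1/\Gamma(t+1)+o(1))$. The second term is
$O(\mu_\nu^{-1-\Re t})$, which is $o(|\mu_\nu^t|)$ locally uniformly on
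$\Re t>-\frac12$. The assertion now follows from (\ref{eq:master}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $\sigma>-\frac12$ and $\eta$, and apply Proposition
\ref{prop:twoterm}. Let $t_0=\sigma+i\tau$ satisfy
$\sin(\pi t_0)\Phi(t_0)\neq0$. Since $\Phi$ is not identically zero,
this excludes only a discrete set of $\tau\in\R$. After passing to a
subsequence, we may assume that $\mu_\nu^{i\tau}\to\xi$ with $|\xi|=1$.
Then, locally uniformly for $\zeta\in\C$,
\begin{equation}\label{eq:limit}
\lim_{\nu\to\infty}\mu_\nu^{-\sigma}
L_{G_\nu}\Bigl(t_0+\frac\zeta{\log\mu_\nu}\Bigr)
=\frac{\xi\,e^\zeta}{\Gamma(t_0+1)}
-\eta\beta\,\frac{\sin\pi t_0}\pi\,\Phi(t_0).
\end{equation}
The right-hand side has the form $Ae^\zeta-B$ with $AB\neq0$, so it has
a zero. By Hurwitz's theorem, $L_{G_\nu}$ has a root at distance
$O(1/\log\mu_\nu)$ from $t_0$ for all large $\nu$. As $\sigma$ was
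arbitrary, the roots are dense in the half-plane $\Re t>-\frac12$.

Next suppose that $\sigma$ is not an integer. Take $\tau=0$, and let
$\eta$ be the sign of $\sin\pi\sigma$. Then $\xi=1$, and both $A$ and
$B$ are positive. The limit (\ref{eq:limit}) therefore changes sign on
the real $\zeta$-axis, and $L_{G_\nu}$ has a real root tending to
$\sigma$. Hence the real roots are dense in $(-\frac12,\infty)$.

The roots of each $L_G$ are invariant under $t\mapsto-1-t$, so both
statements extend to the other side of the line $\Re t=-\frac12$.
\end{proof}

\begin{remark}
The graph in Theorem \ref{thm:explicit} has $14821$ vertices. It was
chosen so that the proof can be checked by hand, and we do not know the
size of the smallest counterexample. Our construction also leaves open
whether $P_G$ is Ehrhart positive for every planar graph $G$.
\end{remark}

\end{document}
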